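\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Infinitely many stable three-dimensional periodic orbits
of the general three-body problem with arbitrary masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}
{\em Li and Liao computed 10,059 three-dimensional (3D) periodic orbits of the
three-body problem for twenty choices of the masses. Stable 3D orbits have since
been certified by computer for equal masses and on bounded domains around them.
We prove that for every choice of three positive masses there are infinitely many
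3D periodic orbits with all Floquet multipliers on the unit circle, and that their
mutual inclination can be kept arbitrarily close to any prescribed angle. Whenever
the masses are not all equal, we also construct an infinite sequence of
collision-free ``polar'' orbits which are both linearly stable in the strict sense
and KAM stable. For two equal masses and an arbitrary third mass, we obtain
infinitely many 3D ``piano-trio'' orbits with all multipliers on the unit circle.
No mass is assumed small, all orbits close in the inertial frame, and the proofs
use no numerical computation.}

\medskip
\noindent{\bf Keywords} general three-body problem, three-dimensional periodic
orbits, linear stability, KAM stability

\section{Introduction}

The search for periodic motions of three gravitating bodies began with the
solutions of Euler and Lagrange, and Poincar\'e \cite{Poincare} made it a central
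part of celestial mechanics. Most of the orbits found since then are planar. They
include the figure eight of Moore, Chenciner and Montgomery \cite{Moore,CM} and the
large catalogues that followed the work of \v{S}uvakov and Dmitra\v{s}inovi\'c
\cite{SD}. Three-dimensional (3D) periodic orbits were obtained in the isosceles
problem \cite{CL}, by continuation from small masses \cite{Jefferys,Katopodis}, and
from the figure eight in a rotating frame \cite{CFM}.

In 2025 Li and Liao \cite{LL} found numerically 10,059 3D periodic orbits with
$m_1=m_2=1$ and $m_3=0.1,0.2,\dots,2$. They classified 1,996 of them as stable, in
the sense that all multipliers lie on the unit circle. Their catalogue contains 273
``piano-trio'' orbits, on which the two equal masses share a closed curve. In 2026
Chen, Chen, Liang and Yuille \cite{CCLY} gave computer-assisted proofs that 154 3D
orbits of three equal masses are linearly and KAM stable, and that each is
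accumulated by linearly stable periodic orbits. They continued 48 of them, with
linear stability, over explicit domains of masses, in one case up to $m_3=1.93$.
They also showed that 75 of the 185 equal-mass entries marked stable in \cite{LL}
are unstable. These works leave open whether stable 3D periodic orbits exist for
\emph{all} masses.

We answer this question in the hierarchical regime, where a binary is accompanied
by a distant body. The averaged dynamics of this regime is due to Lidov, Kozai,
Harrington, and Lidov and Ziglin \cite{Lidov,Kozai,Harrington,LZ}. Invariant tori
were constructed by Jefferys and Moser \cite{JM} and by Zhao \cite{Zhao1}, and tori
with a nearly rectilinear binary by Zhao \cite{Zhao2} and by Palaci\'an, Sayas and
Yanguas \cite{PSY}. Zhao \cite{Zhao1} also obtained orbits that are periodic modulo
rotations and accumulate on his tori, by an argument that does not decide their
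stability. In the \emph{restricted} problem, periodic orbits that are almost
rectilinear and perpendicular to the plane of the primaries, and the tori around
them, were studied in \cite{Kummer,MPY,BFK}.

Our first theorem constructs such polar orbits for three finite masses. It shows
that they close in the inertial frame, avoid collisions when $m_1\ne m_2$, and are
linearly and KAM stable. Our second and third theorems use the stability criterion
of \cite{LL}. They give infinitely many stable orbits near every mutual inclination
for all masses, and infinitely many stable piano-trio orbits for every $m_3$.

\section{Initial configuration and analytic strategy}

\subsection{Periodic orbits and their stability}
We consider
\begin{equation}
\ddot{\bm r}_i=\sum_{j\ne i}m_j\frac{\bm r_j-\bm r_i}{|\bm r_j-\bm r_i|^3},
\qquad i=1,2,3,
\end{equation}
with the centre of mass at the origin. A \emph{periodic orbit} is collision-free
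and periodic in the inertial frame. It is \emph{3D} if it lies in no fixed plane.
Two orbits are \emph{equivalent} if they differ by an isometry, the Newtonian
scaling, a shift or reversal of time, and a relabelling.

Our orbits have nonzero angular momentum and are not rigid rotations. Fixing the
energy and the angular momentum, factoring out rotations about the latter, and
taking a transverse section gives a six-dimensional symplectic \emph{reduced return
map}. Its eigenvalues over a full period are the six nontrivial multipliers. The
other twelve eigenvalues of the monodromy matrix equal $1$, because of the
integrals and symmetries. We call the orbit
\begin{itemize}
\item \emph{spectrally stable} if all multipliers have modulus one (this is the
criterion of \cite{LL});
\item \emph{linearly stable} if, in addition, the six nontrivial multipliers are
simple and non-real (this is the definition of \cite{CCLY});
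\item \emph{KAM stable} if quasi-periodic invariant Lagrangian tori of the reduced
return map have Lebesgue density one at its fixed point.
\end{itemize}
We use the classical KAM criterion in the form of \cite[Lemma 1]{CCLY}. Suppose
that a fixed point of an analytic symplectic map in dimension six has eigenvalues
$e^{\pm2\pi i\omega_j}$ with $\omega\in\mathbb R^3$, that
$l\cdot\omega\notin\mathbb Z$ for all $l\in\mathbb Z^3$ with $0<|l|_1\le4$, and
that the twist matrix of its Birkhoff normal form is nonsingular. Then such tori
have density one at the fixed point.

\subsection{The hierarchical configuration}
Choose units with $m_1+m_2=1$. Put $x=\bm r_2-\bm r_1$ and
$y=\bm r_3-m_1\bm r_1-m_2\bm r_2$, and define the positive constants
\[
\mu=\frac{m_3}{m_1m_2(1+m_3)},\qquad b=\mu^3(1+m_3)^2,\qquad
\gamma=\frac{m_3\,b^2}{8(1+m_3)}.
\]
After dividing energy and momenta by $m_1m_2$, the Hamiltonian is
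\begin{gather*}
H=\frac{|p_x|^2}{2}-\frac1{|x|}+\frac{|p_y|^2}{2\mu}-\frac{\mu(1+m_3)}{|y|}+W,\\
W=-\frac{m_3}{m_1m_2}\Big(\frac{m_1}{|y+m_2x|}+\frac{m_2}{|y-m_1x|}
-\frac1{|y|}\Big)=\sum_{j\ge2}W_j .
\end{gather*}
Here $W_j$ is the Legendre term of order $|x|^j/|y|^{j+1}$. In particular
$W_2=-m_3\big(3(x\cdot y)^2-|x|^2|y|^2\big)/(2|y|^5)$, and $W_3$ is odd in $y$.

Let $(L_j,\ell_j,G_j,g_j)$ be the Delaunay variables of the inner ($j=1$) and outer
($j=2$) ellipses, with semi-major axes $a_j$ and eccentricities $e_j$. Then
$a_1=L_1^2$, $a_2=L_2^2/(\mu^2(1+m_3))$ and
$H=-1/(2L_1^2)-b/(2L_2^2)+W$. We restrict to the invariant manifold on which the
total angular momentum is $C\bm e$, with $C>0$ and $\bm e=(0,0,1)$. By Jacobi's
elimination of the nodes (see \cite{Zhao1}), its symplectic form is the
differential of
\begin{equation}\label{form}
L_1d\ell_1+G_1dg_1+L_2d\ell_2+G_2dg_2+C\,dh .
\end{equation}
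Here $h$ is the longitude of the ascending node of the inner ellipse, and both
$g_j$ are measured from this node. Put $K=C-G_2$. By the law of cosines, the mutual
inclination $I$ of the ellipses satisfies
\begin{equation}\label{incl}
\begin{gathered}
G_1\cos I=K-\frac{G_1^2-K^2}{2G_2},\qquad G_1^2\sin^2I=\kappa\,(G_1^2-K^2),\\
\kappa=\Big(1+\frac K{2G_2}\Big)^2-\frac{G_1^2}{4G_2^2}.
\end{gathered}
\end{equation}

The masses are fixed throughout. The small parameter $\sigma=\delta^2$ is
introduced by
\begin{equation}\label{scale}
C=\sigma^{-1}+c,\qquad L_2=\sigma^{-1}+\Lambda,\qquad
H=H_0:=-\tfrac12-\tfrac12b\sigma^2,
\end{equation}
where $c,\Lambda,K$ stay bounded. Then $|y|$ has order $\sigma^{-2}$,
$e_2=O(\delta)$, and $\sigma^{-6}W$ is analytic up to $\delta=0$. All estimates of
Hamiltonians and maps are locally uniform and hold with any fixed number of
derivatives in the phase variables.

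Let $\Delta(\Lambda)=\frac12b\sigma^2\big(1-(1+\sigma\Lambda)^{-2}\big)$. The
energy equation reads $L_1^{-2}=1+2\Delta+2W$. We take $\tau=\ell_1$ as the time,
or $\tau=\ell_1+g_1$ in Poincar\'e variables. The motion on the energy level then
has the $2\pi$-periodic Hamiltonian $\cH=1-L_1$, that is,
\begin{equation}\label{cH}
\begin{gathered}
\cH=k(\Lambda)+\sigma^6F,\\
k=1-(1+2\Delta)^{-1/2}=b\sigma^3\Lambda-\tfrac32b\sigma^4\Lambda^2+O(\sigma^5),
\end{gathered}
\end{equation}
with $F=\sigma^{-6}W|_{L_1=1}+O(\sigma^3)$.

The flow of $\Lambda$ is the circle action that shifts $\ell_2$. We write
$\langle F\rangle$ for the mean over $\tau$, and $\overline F$ for the further mean
over this action. If $\bm n$ is the unit normal of the outer ellipse, the mean of
$W_2$ over $\ell_2$ is
\[
\frac{m_3\big(3(x\cdot\bm n)^2-|x|^2\big)}{4a_2^3(1-e_2^2)^{3/2}}.
\]
The mean squares of the components of $x$ along the axes of the inner ellipse are
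$a_1^2(1+4e_1^2)/2$ and $a_1^2(1-e_1^2)/2$, and their product has mean zero. The
term $\sigma^{-6}W_3$ is $O(\delta^4)$ and has mean zero on a circular outer orbit,
so its mean is $O(\delta^5)$. The higher terms are $O(\delta^8)$. With \eqref{incl}
we obtain $\overline F=Z_*+O(\delta^5)$, where
\begin{equation}\label{Zstar}
\begin{gathered}
Z_*=\frac{\gamma\,\Phi}{(1+\sigma\Lambda)^3(1+\sigma c-\sigma K)^3},\\
\Phi=-5+3G_1^2+3\kappa\Big(1-\frac{K^2}{G_1^2}\Big)
\big(G_1^2+5(1-G_1^2)\sin^2g_1\big).
\end{gathered}
\end{equation}
This is the quadrupolar Hamiltonian of \cite{Harrington,LZ}.

\subsection{Averaging and regularization}
The first lemma is the asynchronous averaging of Jefferys and Moser
\cite{JM,Zhao1}, in the form we need.

\begin{lemma}\label{avg}
Let $F$ be any function that is smooth in $\tau$, $\delta$ and the phase variables,
$2\pi$-periodic in $\tau$, and invariant under rotations about $\bm e$. Fix
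$m\ge9$. Near a compact set invariant under the flow of $\Lambda$, a $2\pi$-periodic
Hamiltonian change of variables $\id+O(\sigma^3)$ transforms $k+\sigma^6F$ into
\[
k+\sigma^6Z+O(\sigma^m),\qquad \partial_\tau Z=\{Z,\Lambda\}=0,\qquad
Z=\overline F+O(\sigma^3).
\]
The change preserves $c$, commutes with the rotations, and is analytic if $F$ is.
\end{lemma}

\begin{proof}
Suppose the Hamiltonian is $k+\sigma^6Z+\sigma^jR$ with $j\ge6$. Initially $Z=0$
and $j=6$. Let $\chi_1,\chi_2$ be the solutions with zero mean of
\[
\partial_\tau\chi_1=R-\langle R\rangle,\qquad
\{\Lambda,\chi_2\}=\overline R-\langle R\rangle .
\]
Since $k=O(\sigma^3)$, the time-one map of $\sigma^j\chi_1$ replaces $\sigma^jR$ by
$\sigma^j\langle R\rangle+O(\sigma^{j+3})$. The time-one map of
$\sigma^j\chi_2/k'(\Lambda)=O(\sigma^{j-3})$ then replaces this by
$\sigma^j\overline R+O(\sigma^{j+3})+O(\sigma^{2j-3})$. As $2j-3\ge j+3$, the lemma
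follows by induction.
\end{proof}

Delaunay variables fail when the binary is rectilinear. The next lemma, proved in
the Supplementary Information, covers this case. It concerns the map $P$ from one
apocentre of the binary to the next on the level \eqref{scale}, with binary
collisions regularized.

\begin{lemma}\label{reg}
The apocentre section has canonical coordinates $(\zeta,c,\varphi)$, where
$\zeta=(\xi,\eta,z)\in\mathbb R^2\times\mathbb R^2\times\mathbb C$ and $c$ are near
$0$, and rotations about $\bm e$ shift only $\varphi$. They have the following
properties.
\begin{enumerate}
\item[(i)] $G_1^2=|\eta|^2-(\xi\cdot\eta)^2$, $K=\xi_1\eta_2-\xi_2\eta_1$,
$\Lambda=c-K+\frac12|z|^2$, and $(1-K^2/G_1^2)\sin^2g_1=1-|\xi|^2$. In particular
$Z_*$ is analytic at $\zeta=0$.
\item[(ii)] $P$ is analytic. For each $m$, a symplectic change $\id+O(\sigma^3)$,
preserving $c$ and commuting with rotations, makes $P$ equal up to $O(\sigma^m)$ to
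the time-$2\pi$ map of $k+\sigma^6Z(\zeta,c)$. Here $\{Z,\Lambda\}=0$ and
$Z=Z_*+O(\delta^5)$.
\item[(iii)] If $\zeta=O(\sigma^3)$, then $x=|x|\bm n+O(\sigma^3)$ until the next
apocentre. As $\sigma\to0$, the binary motion tends to a rectilinear Kepler motion
of period $2\pi$.
\end{enumerate}
\end{lemma}

We call a quantity \emph{negligible} if it is $O(\sigma^{m-a})$ with $a$
independent of $m$, and we fix $m$ large enough. The following consequence of the
contraction principle will be used twice. Suppose that a map has bounded
derivatives, and that its inverse Jacobian at a zero is bounded by a power of
$1/\sigma$ independent of $m$. Then the zero persists, locally uniquely, under a
negligible perturbation. It changes negligibly, as do its derivatives with respect
to parameters.

\section{Infinitely many stable three-dimensional periodic orbits}

\subsection{KAM-stable polar orbits}

\begin{theorem}\label{polar}
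Let $m_1,m_2,m_3>0$ with $m_1\ne m_2$. For every sufficiently large integer $n$
there is a 3D periodic orbit $O_n$ which is linearly stable and KAM stable. During
its least period Body-3 goes once around the binary, while the binary makes $n$
collision-free oscillations almost perpendicular to the outer orbit. The orbits
$O_n$ are pairwise inequivalent.
\end{theorem}

After a relabelling, Theorem~\ref{polar} applies to all masses except three equal
ones. For those, \cite[Theorems 1 and 3]{CCLY} provide 154 orbits with the same two
stability properties. This gives the following.

\begin{corollary}
For every three positive masses there is a 3D periodic orbit which is linearly
stable and KAM stable.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{polar}]
We use Lemma~\ref{reg} on the level $c=0$.

\emph{Step 1: the Birkhoff normal form.} Put
\[
N=\tfrac12\big(\varpi|\xi|^2+\varpi^{-1}|\eta|^2\big),\qquad
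\varpi^2=\frac{15}{9+15\sigma^2/4}.
\]
The functions $A_\pm=(N\pm K)/2$ and $A_0=|z|^2/2$ are the actions of three
harmonic oscillators, and $\Lambda=A_0-A_++A_-$. Thus $(\Lambda,N,K)$ is an
invertible linear function of the actions. Section~S2 shows that the quadratic part
of $Z_*$ is linear in the actions. It also shows that the mean of
$(1-\sigma K)^{-3}\Phi$ over the oscillator angles is, to degree four in $\zeta$
and up to $O(\sigma^3)$,
\begin{equation}\label{Ups}
\begin{split}
\Upsilon={}&10-\big(6\sqrt{15}+O(\sigma^2)\big)N+45\sigma K\\
&+\big(12+O(\sigma^2)\big)N^2-25\sqrt{15}\,\sigma NK+\tfrac{485}4\sigma^2K^2 .
\end{split}
\end{equation}

The time-$\pi$ map of $\Lambda$ sends $\zeta$ to $-\zeta$, so $Z$ is even in
$\zeta$. At $\delta=0$ the quadratic part of $Z+\gamma\Lambda$ has frequencies
$\gamma$ and $-(6\sqrt{15}\pm1)\gamma$, whose moduli are distinct and nonzero.
Hence a linear symplectic change $\id+O(\delta^5)$ makes this quadratic part linear
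in the actions. The form $\Lambda$ commutes with it, so $\Lambda$ is again linear
in the actions. Its coefficients are integers and are therefore unchanged.

Now $k+\sigma^6Z$ has a diagonal quadratic part and no cubic part. Its Birkhoff
polynomial of degree two in the actions is therefore the mean of its Taylor
polynomial of degree four. To this degree it equals
\begin{equation}\label{BNF}
\cB=k(\Lambda)+\gamma\sigma^6(1+\sigma\Lambda)^{-3}\Upsilon+O(\sigma^6\delta^5).
\end{equation}
At the origin,
\begin{equation}\label{freq}
\begin{gathered}
\cB_\Lambda=k'(0)-30\gamma\sigma^7+o(\sigma^7)\sim b\sigma^3,\\
\cB_N\sim-6\sqrt{15}\,\gamma\sigma^6,\qquad \cB_K\sim45\gamma\sigma^7 .
\end{gathered}
\end{equation}
The rotation numbers are $\omega_0=\cB_\Lambda$ and
$\omega_\pm=\cB_N\pm(\cB_K-\cB_\Lambda)$. The three quantities in \eqref{freq} have
different orders. So for $0<|l|_1\le4$ the number $|l\cdot\omega|$ tends to zero
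and exceeds a positive multiple of $\sigma^7$. In particular it is not an integer.

For the twist, we have $\cB_{\Lambda\Lambda}\sim-3b\sigma^4$, while
$\cB_{\Lambda N}$ and $\cB_{\Lambda K}$ are $O(\sigma^7)$. Eliminating the
$\Lambda$ row and column changes the remaining entries by $O(\sigma^{10})$. The
Schur complement is thus
\[
\gamma\sigma^6\left[
\begin{pmatrix}24+O(\sigma^2)&-25\sqrt{15}\,\sigma\\
-25\sqrt{15}\,\sigma&\frac{485}2\sigma^2\end{pmatrix}+O(\sigma^{5/2})\right].
\]
Since $24\cdot\frac{485}2-15\cdot25^2=-3555$, we obtain
\begin{equation}\label{twist}
\det\frac{\partial^2\cB}{\partial(\Lambda,N,K)^2}
=10665\,b\gamma^2\sigma^{18}\big(1+O(\delta)\big)\ne0 .
\end{equation}

\emph{Step 2: the exact map.} By \eqref{freq} and the contraction principle, the
fixed point $\zeta=0$ persists under the remainder $O(\sigma^m)$. It depends
continuously on $\sigma>0$, and it is $O(\sigma^3)$ in the original coordinates.
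The unperturbed eigenvalues are separated by at least a constant times $\sigma^7$,
and they change negligibly. They stay on the unit circle because a real symplectic
spectrum is invariant under $\rho\mapsto1/\bar\rho$.

The twist matrix is obtained from the cubic Taylor polynomial of the map by
diagonalization and two normalizing steps. These involve a fixed number of
divisions by differences of eigenvalues and by $e^{2\pi il\cdot\omega}-1$ with
$0<|l|_1\le4$. So the twist matrix also changes negligibly, and it remains
nonsingular by \eqref{twist}. The KAM criterion therefore applies to the analytic
map induced by $P$ on $\zeta$.

\emph{Step 3: there is no collision.} The fixed point gives a regularized solution
which repeats after a time $T_0=2\pi+o(1)$, up to a rotation about $\bm e$. With
$r_{j3}=|\bm r_3-\bm r_j|$, Newton's equations give
\begin{gather*}
\frac d{dt}(x\times\dot x)=m_3\,(r_{23}^{-3}-r_{13}^{-3})\,x\times y,\\
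r_{13}^2-r_{23}^2=2x\cdot y+(m_2-m_1)|x|^2 .
\end{gather*}
Lemma~\ref{reg}(iii) and $y\cdot\bm n=0$ imply $x\cdot y=O(\sigma)$. Hence
\begin{equation}\label{torque}
\frac d{dt}(x\times\dot x)=\frac{3m_3}{2|y|^4}
\Big((m_2-m_1)|x|^3\,\bm n\times\frac y{|y|}+O(\sigma)\Big).
\end{equation}
On any time interval of length $T_0$, the vectors $\bm n$ and $\sigma^2y$ change by
$o(1)$, while $\int|x|^3dt$ has a positive limit. Since $m_1\ne m_2$, the integral
of \eqref{torque} over the interval is nonzero. On the other hand, $x\times\dot x$
is continuous along a regularized solution and vanishes at collisions. A collision
at time $t_0$ would recur at $t_0+T_0$ and make this integral zero. So there is no
collision.

At apocentre $x$ is close to $2\bm e$. A planar solution with angular momentum
$C\bm e$ has $x\perp\bm e$, so our solution is 3D.

\emph{Step 4: closing the orbit.} Let $\Theta$ be the increase of $\varphi$ in one
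return. At $\zeta=0$ we have $\Lambda=c$ and $Z_*=10\gamma(1+\sigma c)^{-6}$.
Differentiating $k+\sigma^6Z$ with respect to $c$ gives
\[
\frac\Theta{2\pi}=k'(0)-60\gamma\sigma^7+o(\sigma^7)\sim b\sigma^3 .
\]
By continuity, for each large $n$ there is a small $\sigma$ with $\Theta=2\pi/n$.
The corresponding solution $O_n$ has least period $nT_0$. It is KAM stable, because
the tori of Step 2 are also invariant under $P^n$. Its nontrivial multipliers are
$e^{\pm2\pi in\omega_j}$, and \eqref{freq} gives
\begin{gather*}
n\omega_0-1=n\big(30\gamma\sigma^7+o(\sigma^7)\big),\\
n\omega_\pm\pm1=n\big(\cB_N\pm15\gamma\sigma^7+o(\sigma^7)\big).
\end{gather*}
These three numbers tend to zero and have distinct nonzero moduli. So the six
multipliers are simple and non-real. Finally, $n$ is the number of maxima of the
shortest mutual distance in one least period, which is invariant under equivalence.
\end{proof}

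\subsection{Orbits of every mutual inclination}

\begin{theorem}\label{all}
Let $m_1,m_2,m_3>0$, $I_0\in[0,\pi]$ and $\varepsilon>0$ be arbitrary. There are
infinitely many pairwise inequivalent, spectrally stable 3D periodic orbits whose
mutual inclination satisfies $|I(t)-I_0|<\varepsilon$ for all $t$.
\end{theorem}

Here one pair of multipliers stays at $1$ to every order of averaging. We control
it by choosing an extremum of an action function. The link between such extrema and
stability goes back to Poincar\'e \cite{Poincare}; see also \cite{MM}.

\begin{proof}
\emph{Step 1: elliptic equilibria of the averaged system.} We use the time
$\tau=\ell_1+g_1$, the canonical pairs $(\Lambda,\lambda)$ and $(c,h)$ with
$\lambda=\ell_2+g_2$, and the Poincar\'e variables
$z_j=\sqrt{2(L_j-G_j)}\,e^{-ig_j}$. Apply Lemma~\ref{avg} to \eqref{cH}. At
$\delta=0$ we have $Z=\gamma\Phi_0$, where
\begin{gather*}
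\Phi_0=-5+6G^2-3K^2+15(1-G^2)(1-K^2/G^2)\sin^2g_1,\\
G=1-\tfrac12|z_1|^2,\qquad K=c-\Lambda+\tfrac12|z_2|^2=G\cos I .
\end{gather*}
For fixed $K$, this function has the classical Lidov--Kozai equilibria listed
below. We write $f(K)$ for the critical value, $\nu_1^2$ for the Hessian
determinant in $z_1$, and $\nu_2=f'(K)$.
\[
\begin{array}{c|c|c}
&\text{circular, }\frac35<\cos^2I<1&\text{eccentric, }0<\cos^2I<\frac35\\[2pt]\hline
\text{position}&z_1=0&g_1=\frac\pi2,\ \ G^4=\frac53K^2\\[2pt]
\cos^2I&K^2&\frac35G^2\\[2pt]
f&1-3K^2&10-6\sqrt{15}\,|K|+12K^2\\[2pt]
\nu_1^2&72(5K^2-3)&2160(1-G^2)(1-\frac35G^2)\\[2pt]
\nu_2^2&36K^2&540(1-\frac45G^2)^2
\end{array}
\]
For the circular column, the quadratic part in $z_1=u+iv$ is
$-6u^2-(15K^2-9)v^2$. For the eccentric column,
$\Phi_0=10+12K^2-9G^2-15K^2/G^2$ at $g_1=\pi/2$. At its critical point the second
derivatives in $G$ and $g_1$ are $-72$ and $-30(1-G^2)\sin^2I$, and the mixed
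derivative is zero.

Together with $z_2=0$, these points are equilibria of $\Phi_0$ in $(z_1,z_2)$, with
frequencies $\nu_1,\nu_2\ne0$. The equality $\nu_1^2=\nu_2^2$ holds for only
finitely many $I$. We can therefore choose an interval $[c_-,c_+]$ of values of
$K$, within one column, on which $\nu_1^2\ne\nu_2^2$ and $|I-I_0|<\varepsilon/2$.

By the implicit function theorem, $Z$ has a critical point $z^*(\Lambda,c,\delta)$
in $(z_1,z_2)$ for $\Lambda$ near $0$ and $c$ near $[c_-,c_+]$. Put
$w=(z_1,z_2)-z^*$. With suitable shifts of $\lambda$ and $h$ this is an exact
symplectic change, namely the time-one map of a Hamiltonian linear in $(z_1,z_2)$.
It gives
\begin{gather*}
\cH=E(\Lambda,c)+\sigma^6Q(\Lambda,c,w)+O(\sigma^m),\qquad Q=O(|w|^2),\\
E=k(\Lambda)+\sigma^6\big(\gamma f(c-\Lambda)+O(\delta)\big).
\end{gather*}

\emph{Step 2: an action function.} Take a large integer $q$, put $\tau_0=2\pi q$,
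and define $\sigma$ by $b\sigma^3\tau_0=2\pi$. Let $\Psi$ be the flow from $\tau=0$
to $\tau_0$, followed by $\lambda\mapsto\lambda-2\pi$. Primes on the variables
denote their images under $\Psi$. Since $\tau_0\cH=O(1)$, the derivatives of $\Psi$
are bounded and the remainder changes $\Psi$ negligibly.

Without the remainder, the equations
\begin{equation}\label{aux}
\lambda'=\lambda,\qquad w'=w
\end{equation}
have the solution $w=0$, $\Lambda=\Lambda_0(c)$. Here $\Lambda_0(c)$ solves
$\tau_0E_\Lambda=2\pi$, and it is $O(\sigma)$ by \eqref{cH}. The Jacobian of
\eqref{aux} in $(\Lambda,w)$ is block diagonal, with blocks
$\tau_0E_{\Lambda\Lambda}\sim-6\pi\sigma$ and $U-1$. The $4\times4$ matrix $U$ has
eigenvalues $\exp(\pm i\gamma\tau_0\sigma^6\tilde\nu_j)$, where
$\tilde\nu_j=\nu_j+o(1)$ is real. They are separated from each other and from $1$
by at least a constant times $\sigma^3$.

Hence the exact equations \eqref{aux} have an analytic solution $(\Lambda,w)$
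depending on $(\lambda,c)$. It is $2\pi$-periodic in $\lambda$ and negligibly close
to $(\Lambda_0(c),0)$. Since $\det(U-1)>0$, along it we have
\[
D:=\det\frac{\partial(\lambda'-\lambda,\,w'-w)}{\partial(\Lambda,w)}<0 .
\]

Let $\alpha=\Lambda\,d\lambda+c\,dh+\frac12\sum_j\operatorname{Im}(\bar w_jdw_j)$.
Then $\Psi^*\alpha-\alpha=dS_0$, where the action integral $S_0$ is periodic in
$\lambda$ and independent of $h$. Put $\Theta=h'-h$, and restrict $S=S_0-c\Theta$
to the solution of \eqref{aux}. We get
\begin{equation}\label{dS}
S_\lambda=\Lambda'-\Lambda,\qquad S_c=-\Theta .
\end{equation}
So each zero of $S_\lambda$ gives a solution that repeats up to a rotation through
$\Theta$. Along this solution $\Lambda$ and $w$ remain $o(1)$. It is therefore
collision-free and satisfies $|I-I_0|<\varepsilon$. It is 3D because $I\ne0,\pi$.

\emph{Step 3: minima in $\lambda$ are spectrally stable.} At a zero of $S_\lambda$,
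let $M$ be the derivative of $\Psi$ in $(\lambda,\Lambda,w)$ at fixed $c$.
Interchanging the first two rows of $M-1$ and taking a Schur complement gives the
exact identity
\begin{equation}\label{hill}
\det(M-1)=-D\,S_{\lambda\lambda}.
\end{equation}
The characteristic polynomial of $M$ differs negligibly from
$(\rho-1)^2\det(\rho-U)$. Apply Rouch\'e's theorem on circles of radius $\sigma^4$.
It shows that $M$ has one eigenvalue near each eigenvalue of $U$, and two near $1$.
The first four lie on the unit circle by the symmetry $\rho\mapsto1/\bar\rho$, and
they contribute a positive factor to $\det(M-1)$. The last two are $\rho$ and
$\rho^{-1}$, with a real sum close to $2$, and they contribute
$2-\rho-\rho^{-1}$. If $S_{\lambda\lambda}\ge0$, then \eqref{hill} gives
$\rho+\rho^{-1}\le2$, and so $|\rho|=1$.

\emph{Step 4: minima realize an interval of angles $\Theta$.} Up to a negligible
error, $\Theta=\tau_0E_c(\Lambda_0(c),c)$. Its derivative in $c$ is
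$\tau_0(E_{cc}-E_{c\Lambda}^2/E_{\Lambda\Lambda})$, again up to a negligible error,
and $E_{c\Lambda}^2/E_{\Lambda\Lambda}=O(\sigma^8)$. Hence
\[
-S_{cc}=\Theta_c=\tau_0\sigma^6\big(\gamma f''+o(1)\big).
\]

In the circular case $f''=-6$. Then
$\max_\lambda\Theta(\lambda,c_+)<\min_\lambda\Theta(\lambda,c_-)$. Take any
$\Theta_0$ strictly between these numbers. By \eqref{dS}, the minimum of
$S+\Theta_0c$ over $\lambda$ and $c\in[c_-,c_+]$ is attained in the interior. There
$S_\lambda=0$, $S_{\lambda\lambda}\ge0$ and $\Theta=\Theta_0$.

In the eccentric case $f''=24$. Then $S$ is uniformly strictly concave in $c$, and
so is $s(c)=\min_\lambda S$. On some subinterval the minimum is attained along an
analytic graph $\lambda(c)$. This is clear if $S_\lambda\equiv0$. Otherwise the
compact analytic set $\{S_\lambda=0\}$ is, over a subinterval, a finite union of
analytic graphs, and one of them is minimizing over a smaller subinterval. Along
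this graph $\Theta=-ds/dc$ is continuous and strictly increasing.

In both cases an interval of angles $\Theta$ is realized with
$S_{\lambda\lambda}\ge0$. Each rational value of $\Theta/2\pi$ gives a periodic
orbit. Its nontrivial multipliers are powers of the eigenvalues of $M$, so it is
spectrally stable. The number $|\Theta|/\tau_0$ is the ratio of the mean angular
speeds of the node and of $\ell_1+g_1$. It is invariant under equivalence, so
infinitely many of these orbits are inequivalent.
\end{proof}

\subsection{Piano-trio orbits}

\begin{theorem}\label{trio}
Let $m_1=m_2$, let $m_3>0$ be arbitrary, and let $\cos^2I_0\ge3/5$. Then the
infinitely many orbits of Theorem~\ref{all} can be chosen to satisfy, for a period
$T$,
\[
\bm r_1(t+T/2)=\bm r_2(t),\qquad \bm r_3(t+T/2)=\bm r_3(t).
\]
Bodies 1 and 2 share one closed curve, and Body-3 follows a different one.
\end{theorem}

\begin{proof}
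We use the circular column. Exchanging Bodies 1 and 2 is the symmetry
$x\mapsto-x$, that is, $(\tau,z_1)\mapsto(\tau+\pi,-z_1)$. The generators
$\chi_1,\chi_2$ in Lemma~\ref{avg} inherit this symmetry. So $Z$ is even in $z_1$,
the first component of $z^*$ is zero, and the symmetry becomes
$(\tau,w_1)\mapsto(\tau+\pi,-w_1)$.

Take $\tau_0=\pi q$ with $q$ large and odd, again with $b\sigma^3\tau_0=2\pi$, and
compose $\Psi$ with $w_1\mapsto-w_1$. This map preserves $\alpha$. It changes the
sign of one pair of eigenvalues of $U$, which keeps their separation and keeps
$\det(U-1)>0$. Steps 2--4 therefore apply. For an interval of angles $\Theta$ they
give solutions with
\[
(x,y)(t+T_0)=\big(-R_\Theta x(t),\,R_\Theta y(t)\big),
\]
where $R_\Theta$ is the rotation through $\Theta$ about $\bm e$. Choose
$\Theta/2\pi$ rational with odd denominator $d$; such numbers are dense. Then
$(x,y)(t+dT_0)=(-x,y)(t)$, which is the required relation with $T=2dT_0$. The
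nontrivial multipliers are the eigenvalues of $M^{2d}$, and they have modulus one.

It remains to compare the curves. In our units $\bm r_3=y/(1+m_3)$ and
$\bm r_{1,2}=-m_3\bm r_3\mp x/2$. If $m_3<1$ and $\sigma$ is small, then
$|\bm r_3|>|\bm r_{1,2}|$ at all times. If $m_3\ge1$, then
$|\bm r_1|^2+|\bm r_2|^2>2|\bm r_3|^2$ at all times. In either case the two curves
have different maximal distances from the origin.
\end{proof}

\section{Concluding remarks and discussion}

Under the stability criterion of \cite{LL}, Theorems~\ref{all} and~\ref{trio} give
infinitely many stable 3D periodic orbits for all masses, and infinitely many
stable piano-trio orbits for every third mass. Under the stricter definitions of
\cite{CCLY}, Theorem~\ref{polar} gives infinitely many linearly and KAM stable 3D
periodic orbits for all masses that are not all equal. No exceptional mass ratios
arise from the twist condition, because the masses enter the leading term of
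\eqref{twist} only through the positive factor $b\gamma^2$.

The results have limits. Our orbits are hierarchical and have long periods, and we
have not estimated how large $n$ and $q$ must be. We do not decide the existence or
stability of any particular entry of \cite{LL}, and we obtain no choreographies of
all three bodies. The binary of $O_n$ is very eccentric, so its bodies pass close
to each other. In Theorems~\ref{all} and~\ref{trio} some nontrivial multipliers may
equal $1$. Whether those orbits can also be chosen KAM stable is left open.

\begin{thebibliography}{99}

\bibitem{Poincare} H. Poincar\'e, Les m\'ethodes nouvelles de la m\'ecanique
c\'eleste, Gauthier-Villars, Paris, 1892--1899.

\bibitem{Moore} C. Moore, Braids in classical dynamics, Phys. Rev. Lett. 70 (1993)
3675--3679.

\bibitem{CM} A. Chenciner, R. Montgomery, A remarkable periodic solution of the
three-body problem in the case of equal masses, Ann. of Math. 152 (2000) 881--901.

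\bibitem{SD} M. \v{S}uvakov, V. Dmitra\v{s}inovi\'c, Three classes of Newtonian
three-body planar periodic orbits, Phys. Rev. Lett. 110 (2013) 114301.

\bibitem{CL} M. Corbera, J. Llibre, Families of periodic orbits for the spatial
isosceles 3-body problem, SIAM J. Math. Anal. 35 (2004) 1311--1346.

\bibitem{Jefferys} W. H. Jefferys, Periodic orbits in the three-dimensional
three-body problem, Astron. J. 71 (1966) 566.

\bibitem{Katopodis} K. Katopodis, Continuation of periodic orbits:
three-dimensional circular restricted to the general three-body problem, Celest.
Mech. 19 (1979) 43--51.

\bibitem{CFM} A. Chenciner, J. F\'ejoz, R. Montgomery, Rotating eights I: the three
$\Gamma_i$ families, Nonlinearity 18 (2005) 1407--1424.

\bibitem{LL} X. Li, S. Liao, Discovery of 10,059 new three-dimensional periodic
orbits of general three-body problem, arXiv:2508.08568 (2025).

\bibitem{CCLY} Y. Chen, Y. Chen, K. Liang, A. Yuille, Linear and KAM stability of
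spatial three-body orbits, and their continuation to unequal masses,
arXiv:2612.37210 (2026).

\bibitem{Lidov} M. L. Lidov, The evolution of orbits of artificial satellites of
planets under the action of gravitational perturbations of external bodies, Planet.
Space Sci. 9 (1962) 719--759.

\bibitem{Kozai} Y. Kozai, Secular perturbations of asteroids with high inclination
and eccentricity, Astron. J. 67 (1962) 591--598.

\bibitem{Harrington} R. S. Harrington, Dynamical evolution of triple stars, Astron.
J. 73 (1968) 190--194.

\bibitem{LZ} M. L. Lidov, S. L. Ziglin, Non-restricted double-averaged three body
problem in Hill's case, Celest. Mech. 13 (1976) 471--489.

\bibitem{JM} W. H. Jefferys, J. Moser, Quasi-periodic solutions for the three-body
problem, Astron. J. 71 (1966) 568--578.

\bibitem{Zhao1} L. Zhao, Quasi-periodic solutions of the spatial lunar three-body
problem, Celest. Mech. Dyn. Astron. 119 (2014) 91--118.

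\bibitem{Zhao2} L. Zhao, Quasi-periodic almost-collision orbits in the spatial
three-body problem, Comm. Pure Appl. Math. 68 (2015) 2144--2176.

\bibitem{PSY} J. F. Palaci\'an, F. Sayas, P. Yanguas, Invariant tori of rectilinear
type in the spatial three-body problem, J. Differential Equations (2024).

\bibitem{Kummer} M. Kummer, On the three-dimensional lunar problem and other
perturbation problems of the Kepler problem, J. Math. Anal. Appl. 93 (1983)
142--194.

\bibitem{MPY} K. R. Meyer, J. F. Palaci\'an, P. Yanguas, Invariant tori in the
lunar problem, Publ. Mat., extra volume (2014) 353--394.

\bibitem{BFK} E. Belbruno, U. Frauenfelder, O. van Koert, A family of periodic
orbits in the three-dimensional lunar problem, Celest. Mech. Dyn. Astron. 131
(2019) 7.

\bibitem{MM} R. S. MacKay, J. D. Meiss, Linear stability of periodic orbits in
Lagrangian systems, Phys. Lett. A 98 (1983) 92--94.

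\bibitem{Moser} J. Moser, Regularization of Kepler's problem and the averaging
method on a manifold, Comm. Pure Appl. Math. 23 (1970) 609--636.

\end{thebibliography}

\newpage
\begin{center}{\LARGE Supplementary Information}\end{center}
\renewcommand\theequation{S\arabic{equation}}
\setcounter{equation}{0}

\subsection*{S1. Proof of Lemma~\ref{reg}}

\emph{Coordinates that include rectilinear binaries.} With $\lambda=\ell_2+g_2$ and
$\varphi=h+\lambda$, the form \eqref{form} equals
\[
L_1d\ell_1+G_1dg_1+K\,d(-\lambda)+(L_2-G_2)\,d\ell_2+C\,d\varphi .
\]
Let $(X,V)$ be the position and momentum of a fictitious Kepler motion with
Delaunay variables $(L_1,\ell_1,G_1,g_1,K,-\lambda)$. Put $J=X\times V$ and
$z=\sqrt{2(L_2-G_2)}\,e^{i\ell_2}$. Then $(X,V,z,C,\varphi)$ are canonical, with
$K=J_3$, $G_1=|J|$ and $\Lambda=c-J_3+|z|^2/2$.

Consider the frame whose third axis is $\bm n$ and whose first axis makes the angle
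$\lambda$ with the node. In this frame the true inner ellipse has node longitude
$-\lambda$, argument of pericentre $g_1$ and inclination $I$. The fictitious
ellipse differs from it only in its inclination $\tilde I$, given by
$\cos\tilde I=K/G_1$. So the true inner state is $(\cR X,\cR V)$, where $\cR$ is
the rotation through $I-\tilde I$ about $\bm e\times J$. By \eqref{incl}, the Gibbs
vector of $\cR$ is
\[
\tan\frac{I-\tilde I}2\,\frac{\bm e\times J}{|\bm e\times J|}
=\frac{\cos\tilde I-\cos I}{\sin\tilde I+\sin I}\,
\frac{\bm e\times J}{|\bm e\times J|}
=\frac{\bm e\times J}{2G_2(1+\sqrt\kappa)} .
\]
A rotation is a rational function of its Gibbs vector. Thus $\cR$ is analytic in
$(J,c,\delta)$, also at $J=0$.

In the same frame the outer state is analytic in $L_2$ and in
\[
e_2e^{i\ell_2}=z\,L_2^{-1/2}\big(1-|z|^2/(4L_2)\big)^{1/2}.
\]
Inertial components are obtained by applying the shortest rotation that takes
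$\cR J+G_2\bm e$ to $C\bm e$, and then the rotation through $\varphi$ about
$\bm e$. So the physical state depends analytically on $(X,V,z,C,\varphi)$, also at
$J=0$ and $z=0$. This map is symplectic by continuity, and hence is a local
diffeomorphism. Moreover $\tilde W=\sigma^{-6}W$ is an analytic function of
$(X,J,z,c,\delta)$, also at $X=0$ and $\delta=0$.

\emph{The section.} The apocentre section is $X\cdot V=0$, with $X$ near $2\bm e$.
Write $X/|X|=(\xi,\sqrt{1-|\xi|^2})$ and let $\eta$ be the momentum conjugate to
$\xi$. On the section the radial momentum vanishes, and the energy equation
determines $|X|$ analytically. So $(\xi,\eta,z,c,\varphi)$ are canonical
coordinates there. The first two formulas of (i) are those for the angular momentum
on the unit sphere. The last one holds because the apocentre direction has third
component $-\sin\tilde I\sin g_1$. The change from Delaunay variables to these
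coordinates depends on neither $L_1$ nor $\delta$.

\emph{The return map.} Replace $W$ by $\epsilon\tilde W$, with $\epsilon$ an
independent parameter. Up to a change of time, the motion on the energy level is
the flow of
\[
|X|(H-H_0)=\tfrac12|X|(1+|V|^2)-1+|X|\big(\Delta(\Lambda)+\epsilon\tilde W\big)
\]
on its zero level. In Moser's regularization \cite{Moser}, the functions
$|X|(1+|V|^2)$, $|X|$, $X$ and $J$ extend analytically to $T^*S^3$ minus the zero
section, and $J=0$ at collisions. Hence the regularized flow and its return map are
analytic in the initial point and in $(\delta,\epsilon)$.

For $\epsilon=0$ the Kepler flow commutes with the flow of $\Delta(\Lambda)$, and
the return time is $2\pi L_1^3$. Since $L_1^3\Delta'=k'$, the return map is
$\Fl_k^{2\pi}$, where $\Fl_k$ denotes the flow of $k$. If also $\zeta=0$, then
$X=|X|\bm e$ and $J=0$ along the motion. Setting $\epsilon=\sigma^6$ and using
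smooth dependence on the data, we obtain (iii). We also obtain
$P=\Fl_k^{2\pi}\circ\Gamma$ with $\Gamma=\id+O(\sigma^6)$.

\emph{The normal form.} The symplectic map $\Gamma$ preserves $c$ and commutes with
shifts of $\varphi$. On a ball in $(\zeta,c)$ it therefore has a generating
function that differs from that of the identity by $\sigma^6\mathcal S$, with
$\mathcal S$ independent of $\varphi$. Let $\theta(\tau)$ be smooth, equal to $0$
near $\tau=0$ and to $1$ near $\tau=2\pi$. Let $\Gamma_\tau$ be generated by
$\theta(\tau)\sigma^6\mathcal S$. Then $\Fl_k^\tau\circ\Gamma_\tau$ is the flow of
a smooth $2\pi$-periodic Hamiltonian $k+\sigma^6\tilde F$ whose period map is $P$.
Lemma~\ref{avg} now gives (ii), except for the identification of $Z$.

Since $k=O(\sigma^3)$, the period map of any Hamiltonian $k+\sigma^6F$ equals
\[
\Fl_k^{2\pi}+2\pi\sigma^6\,\mathcal X_{\langle F\rangle}+O(\sigma^9),
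\]
where $\mathcal X$ denotes the Hamiltonian vector field. Delaunay variables are
defined on a dense open set which is invariant under the flow of $\Lambda$. Locally
on this set, and for small $\delta$, $P$ is also the period map of \eqref{cH}.
Hence $d\langle\tilde F\rangle=d\langle F\rangle+O(\sigma^3)$ there, and so
$d(Z-Z_*)=O(\delta^5)$ there.

Both $Z$ and $Z_*$ are smooth in $(\zeta,c,\delta)$ on the whole ball. The
$\delta$-derivatives of $d(Z-Z_*)$ of order at most four vanish at $\delta=0$ on a
dense set, and therefore everywhere. After subtracting from $Z$ a function of
$\delta$ alone, we have $Z=Z_*+O(\delta^5)$ on the ball. This proves
Lemma~\ref{reg}.\qed

\subsection*{S2. Derivation of formula \eqref{Ups}}

We set $c=0$ and omit terms that are $O(\sigma^3)$ or of degree at least six in
$\zeta$. Put $\beta=\sigma^2/4$, $a=9+15\beta$ and
$u=G_1^2=|\eta|^2-(\xi\cdot\eta)^2$. By \eqref{incl}, \eqref{Zstar} and
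Lemma~\ref{reg}(i),
\begin{gather*}
\kappa=1+\sigma K+\tfrac54\sigma^2K^2-\beta u,\\
\Phi=-5+3u+\kappa\big(15-12u-15|\xi|^2+15u|\xi|^2-3K^2\big).
\end{gather*}
Expanding gives
\begin{equation}\label{expand}
\begin{split}
\Phi={}&10-a|\eta|^2-15|\xi|^2+15\sigma K\\
&+a(\xi\cdot\eta)^2+15(1+\beta)|\xi|^2|\eta|^2+12\beta|\eta|^4\\
&+\big(\tfrac{75}4\sigma^2-3\big)K^2-\sigma K\big(12|\eta|^2+15|\xi|^2\big).
\end{split}
\end{equation}
Since $\varpi^2=15/a$, we have $a|\eta|^2+15|\xi|^2=2\sqrt{15a}\,N$. So the
quadratic part is linear in the actions.

Put $Y=\frac12(\varpi^{-1}|\eta|^2-\varpi|\xi|^2)$. Then
\begin{gather*}
|\eta|^2=\varpi(N+Y),\qquad |\xi|^2=\varpi^{-1}(N-Y),\\
Y^2+(\xi\cdot\eta)^2=N^2-K^2 .
\end{gather*}
The flow of $K$ fixes the pair $(Y,\xi\cdot\eta)$, and the flow of $N$ rotates it
uniformly. Denoting means over the oscillator angles by square brackets, we find
\begin{gather*}
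[\,|\eta|^2]=\varpi N,\qquad [\,|\xi|^2]=N/\varpi,\qquad
[(\xi\cdot\eta)^2]=\tfrac12(N^2-K^2),\\
[\,|\xi|^2|\eta|^2]=\tfrac12(N^2+K^2),\qquad
[\,|\eta|^4]=\tfrac12\varpi^2(3N^2-K^2).
\end{gather*}
We insert these in \eqref{expand} and use $\varpi=\sqrt{15}/3+O(\sigma^2)$. The
coefficient of $K^2$ is
\[
-\tfrac12a+\tfrac{15}2(1+\beta)-10\beta+\tfrac{75}4\sigma^2-3=\tfrac{65}4\sigma^2,
\]
and altogether
\begin{equation}
\begin{split}
[\Phi]={}&10-2\sqrt{15a}\,N+15\sigma K\\
&+\big(12+O(\sigma^2)\big)N^2-7\sqrt{15}\,\sigma NK+\tfrac{65}4\sigma^2K^2 .
\end{split}
\end{equation}
Finally we multiply by $(1-\sigma K)^{-3}=1+3\sigma K+6\sigma^2K^2+\cdots$. The
coefficient of $\sigma K$ becomes $15+30=45$, that of $\sigma NK$ becomes
$-(7+18)\sqrt{15}=-25\sqrt{15}$, and that of $\sigma^2K^2$ becomes
$\frac{65}4+45+60=\frac{485}4$. This is \eqref{Ups}.

\end{document}
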